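\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\defn}{\textbf}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\renewcommand{\H}{\mathrm{H}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Centr}{Centr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Higher central extensions in Mal'tsev categories and cohomology]{Higher central extensions and cohomology\\ in exact Mal'tsev categories}
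\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an exact Mal'tsev category with coequalisers, cohomology with coefficients in an arbitrary Beck module classifies higher central extensions. For semi-abelian categories and trivial coefficients, this removes both the commutator condition and the projectives from a theorem of Rodelo and Van der Linden. In any semi-abelian category we describe these extensions by Higgins commutators. An example shows that, from triple extensions on, the classification fails for the cohomology defined by aspherical groupoids.
\end{abstract}

\maketitle

\section*{Introduction}

This article proves that cohomology classifies higher central extensions in every exact Mal'tsev category with coequalisers, in all degrees and for all coefficient modules. Rodelo and Van der Linden~\cite{RV} obtained such a classification for trivial coefficients, in semi-abelian categories which have enough projectives and satisfy a commutator condition. We show that none of these restrictions is needed.

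\subsection*{Cohomology and centrality}
Categorical Galois theory attaches to abelianisation a notion of \emph{central $n$-cubic extension} for each $n\geq1$~\cite{EGV,Ev}. Such an extension of an object $Z$ has a \emph{direction}, an internal abelian group $A$. The zigzag classes of extensions with given $Z$ and $A$ form $\Centr^n(Z,A)$. On the other hand, the $n$-torsors of Duskin and Glenn~\cite{D75,D79,Gl} define a group $\H^{n+1}(Z,A)$, which in a variety is Barr--Beck cohomology.

In a semi-abelian category the two agree for $n=1$, see~\cite{GV} and, for non-trivial coefficients,~\cite{BJ}. The case $n=2$, where torsors amount to groupoids, is treated in~\cite{RV10}. For general $n$, the best result we know of is \cite[Theorem~6.7]{RV}. It assumes enough projectives and the condition (CC), according to which binary Huq commutators detect higher centrality. This condition follows from \emph{Smith is Huq}, but fails for loops~\cite{RV12}. It serves in~\cite{RV} to prove that the cube underlying a torsor is central. Whether that is always true is left open there, as is the case of non-trivial coefficients.

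\subsection*{The main theorem}
Let $\X$ be exact Mal'tsev with coequalisers, $Z$ an object, and $M$ a Beck module over $Z$. Theorem~\ref{Main} gives, for every $n\geq1$, an isomorphism
\[
\H^{n+1}(Z,M)\cong\Centr^n(Z,M),
\]
where centrality is taken in $\X/Z$. It comes from an adjunction between the category of torsors and the category of central extensions. When $\X$ is semi-abelian and $M$ is trivial, the group on the right is the one of~\cite{RV}. So their theorem holds in \emph{every} semi-abelian category.

\subsection*{Cubic torsors}
We compare both sides with a third notion: a \emph{cubic torsor} is an extension together with a suitable cocycle on its $n$-dimensional diamonds. Diamonds, the alternating sum which yields the cocycle, the embedding of simplices into diamonds and the simplicial approximation of a cube all come from~\cite{RV}. The new point is that every simplicial cocycle on a resolution extends uniquely to the diamonds. Indeed, for sets, both kinds of cocycle are homomorphisms out of one and the same group of cycles. Barr's embedding theorem transfers this to any regular category.

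Cubic torsors resemble the multigerbes of Kottke and Melrose~\cite{KM}. Iterated \v Cech complexes, which appear in the proof, are used for homology in~\cite{DIP,AV}.

\subsection*{Commutators}
Theorem~\ref{Commutators} says what replaces (CC). In any semi-abelian category, the obstruction to centrality is a finite join of Higgins commutators, indexed by the partitions of $n$. This extends the descriptions known in degree two and under \emph{Smith is Huq}~\cite{HV,RV12}. To our recollection, work of Peschke, Simeu and Van der Linden on non-trivial coefficients and on such higher commutators has been announced in lectures; we know of no published account.

\subsection*{Torsors and groupoids}
As explained in~\cite{RV}, the classification was first conjectured in~\cite{RV10} for another cohomology theory, defined through directions of aspherical groupoids~\cite{BR,B10}. Theorem~\ref{Counterexample} shows that in this form it is false for every $n\geq3$.

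\subsection*{Structure of the text}
Section~\ref{S-Prelim} fixes terminology and Section~\ref{S-Geometry} introduces cubic torsors. They are compared with central extensions in Section~\ref{S-Central} and with simplicial torsors in Section~\ref{S-Torsors}. Section~\ref{S-Commutators}, on which the main theorem does not depend, treats commutators. Section~\ref{S-Main} contains the main theorem and the counterexample.

\section{Preliminaries}\label{S-Prelim}

\subsection{Elements}\label{Barr}
By Barr's theorem~\cite{Barr}, a small regular category has a full and faithful functor to a presheaf category which preserves finite limits and regular epimorphisms. Each of our arguments takes place in a small full regular subcategory. After embedding and evaluating, statements about finite limits, images and composites of relations may thus be checked in sets. We use elements in this sense.

\subsection{Exact Mal'tsev categories}
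A Barr-exact category is \defn{Mal'tsev} when its reflexive relations are equivalence relations. Semi-abelian categories are exact Mal'tsev with coequalisers, and this class is closed under slicing. We need three standard facts~\cite{BB,B96,B03}.
\begin{enumerate}
\item[(M1)] Equivalence relations $R$, $R'$ on an object permute, so $RR'R=R'R$.
\item[(M2)] In a square which is a split epimorphism between regular epimorphisms, the comparison to the pullback is a regular epimorphism.
\item[(M3)] The two induced sections of a pullback of two split epimorphisms are jointly strongly epimorphic.
\end{enumerate}

An object is \defn{affine} when it has an internal Mal'tsev operation. In the presence of coequalisers the affine objects form a Birkhoff subcategory~\cite{Gr}: it is reflective and closed under subobjects and regular quotients. We write $\ab$ for the reflector. In a semi-abelian category it is the usual abelianisation. An affine object $P$ with global support ($P\to1$ is a regular epimorphism) is a torsor under an internal abelian group $\vec P$. Any morphism $h$ between such objects has a linear part $\vec h$, with $\vec h(y-x)=h(y)-h(x)$; see~\cite{B99}.

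\subsection{Higher extensions}\label{Extensions}
We write $n=\{0,\dots,n-1\}$. An \defn{$n$-cube} $F$ is a contravariant functor on the poset of subsets of $n$. Its initial arrows are $f_i\colon F_n\to F_{n\setminus\{i\}}$. Put $L_IF=\lim_{J\subsetneq I}F_J$. Then $F$ is an \defn{$n$-cubic extension} of $F_\emptyset$ when $F_I\to L_IF$ is a regular epimorphism for every non-empty $I$; see~\cite{EGoV} for the equivalence with the inductive definition. For $n\geq1$ we write $l_F\colon F_n\to L_nF$, so that $\Eq(l_F)=\bigcap_i\Eq(f_i)$.

An $(n+1)$-cube is an arrow $f\colon X\to Y$ of $n$-cubes. It is an extension if and only if $Y$ is an extension and
\begin{equation}\label{Relative}
X_I\to Y_I\times_{L_IY}L_IX
\end{equation}
is a regular epimorphism for all $I\subseteq n$. This last condition is stable under pullback and composition. Hence $X$ and its fibre powers $X^{[k]}$ over $Y$ are extensions.

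\subsection{Higher central extensions}\label{Tower}
Fix a Birkhoff subcategory of an exact Mal'tsev category, and call its objects the central $0$-cubic extensions. Everaert~\cite{Ev} shows inductively that the central $n$-cubic extensions are reflective among all $n$-cubic extensions. An $(n+1)$-cubic extension $f\colon X\to Y$ is \defn{trivial} when its naturality square for this reflection is a (pointwise) pullback. By~\cite{Ev}, $f$ is \defn{central} in the sense of Galois theory if and only if the projections $X^{[2]}\to X$ are trivial. Unless stated otherwise, the Birkhoff subcategory is that of the affine objects.

\subsection{Higher torsors}\label{Torsors}
For an augmented simplicial object $T$, let $\triangle_kT$ be the object of boundaries of $k$-simplices (the simplicial kernel, with $\triangle_0T=T_{-1}$). Let $\Lambda^j_kT$ be the object of horns. Then $T$ is a \defn{resolution} of $T_{-1}$ when every $T_k\to\triangle_kT$ is a regular epimorphism. It is \defn{$(n-1)$-coskeletal} when these are isomorphisms for $k\geq n$.

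Let $A$ be an internal abelian group and $n\geq1$. A \defn{normalised cocycle} is a morphism $\varsigma\colon T_n\to A$ which vanishes on degenerate simplices and satisfies $\sum_j(-1)^j\varsigma\del_j=0$. An \defn{$n$-torsor of $Z$ by $A$} is an $(n-1)$-coskeletal resolution $T$ of $Z$ with a normalised cocycle such that
\[
(\widehat\del_j,\varsigma)\colon T_n\to\Lambda^j_nT\times A
\]
is an isomorphism for $0\leq j\leq n$. This unpacks the definition in~\cite{Gl,RV}: a normalised cocycle is a morphism to the Eilenberg--Mac\,Lane object, and for a coskeletal resolution the fibration axiom is automatic in degrees other than $n$. With the morphisms over $Z$ which preserve the cocycle we obtain a category $\Tors^n(Z,A)$, and $\H^{n+1}(Z,A)=\pi_0\Tors^n(Z,A)$. As in~\cite{RV}, such sets of components may be large.

A simplicial morphism $g$ over $Z$ \defn{lies over} a homomorphism $\phi\colon A\to B$ when $\varsigma'g_n=\phi\varsigma$. In an exact category, $\H^{n+1}(Z,-)$ is an additive functor with the following properties~\cite{D79,Gl}. Every torsor by $A$ has a morphism over $\phi$ to a torsor by $B$. Moreover, $\phi_*[T]=[T']$ whenever there is a morphism $T\to T'$ over $\phi$.

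A \defn{Beck module} over $Z$ is an abelian group $M$ in $\X/Z$, and $\H^{n+1}(Z,M)$ is the group $\H^{n+1}(1_Z,M)$ computed in $\X/Z$.

\section{The geometry of higher extensions}\label{S-Geometry}

In this section the category is only assumed to be regular.

\subsection{Diamonds}
A \defn{diamond} in an $n$-cubic extension $F$ is a family $x=(x_J)_{J\subseteq n}$ in $F_n$ such that $f_ix_J=f_ix_{J\cup\{i\}}$ for all $i$ and $J$. The diamonds form an object $\square F$. For $n\geq1$, an entry of a diamond may be replaced by precisely those elements which lie in the same fibre of $l_F$. For $(u,v)\in\Eq(l_F)$, let $\langle u,v\rangle$ be the diamond with \defn{top entry} $x_n=v$ and all other entries $u$.

Define $q\colon\square F\to F_n$ by $q(x)=x_n$. The formula $(r_ix)_J=x_{J\setminus\{i\}}$ defines commuting idempotents $r_i$ on $\square F$. A diamond is \defn{degenerate} when it is fixed by some $r_i$. The relation $\Pi_F=\bigcap_i\Eq(r_i)$ consists of the pairs of diamonds which differ at most in their top entry, so
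\begin{equation}\label{Jointly}
\Pi_F\cap\Eq(q)=\Delta.
\end{equation}
Cutting a diamond in direction $i$, we write it as a pair $(u,v)_i$ of halves. Thus $\square F$ is an equivalence relation on the object of such halves.

\begin{definition}
Let $n\geq1$. A \defn{cubic cocycle} on $F$ with values in an abelian group $A$ is a morphism $c\colon\square F\to A$ such that, in each direction $i$,
\[
c(u,v)_i+c(v,w)_i=c(u,w)_i.
\]
Put $\tau_c(u,v)=c\langle u,v\rangle$. The pair $(F,c)$ is a \defn{cubic torsor} when
\[
(\pr_0,\tau_c)\colon\Eq(l_F)\to F_n\times A
\]
is an isomorphism. The cubic torsors with $F_\emptyset=Z$, and the morphisms over $Z$ which preserve the cocycle, form a category $\Cub^n(Z,A)$.
\end{definition}

\subsection{Cycles}
Let $F$ be an $n$-cubic extension of sets. Let $Q(F)$ be the free abelian group $\Z\square F$ modulo the relations $(u,v)_i+(v,w)_i=(u,w)_i$. Then cubic cocycles are homomorphisms out of $Q(F)$. Put
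\[
\Cyc(F)=\bigcap_{i\in n}\Ker\bigl(\Z f_i\colon\Z F_n\to\Z F_{n\setminus\{i\}}\bigr).
\]

\begin{lemma}\label{Cycles}
The formula $\beta(x)=\sum_J(-1)^{n-|J|}x_J$ defines a natural isomorphism $Q(F)\to\Cyc(F)$.
\end{lemma}
\begin{proof}
We use induction on $n$; for $n=0$ both groups are $\Z F_\emptyset$. Let $F$ be an $(n+1)$-cubic extension $f\colon X\to Y$. Since the maps~\eqref{Relative} are surjective, we may choose, by induction on $|I|$, a section of $f$ as a morphism of cubes. So the \v Cech nerve of $f$ has an extra degeneracy, and
\[
\Cyc(X^{[3]})\to\Cyc(X^{[2]})\to\Cyc(X)\to\Cyc(Y)
\]
is exact, the first two arrows being alternating sums of faces. The kernel of the last arrow is $\Cyc(F)$.

On the other hand, $\square F=\square X^{[2]}$, and the relations in the last direction are indexed by $\square X^{[3]}$. Hence $Q(F)$ is the cokernel of $Q(X^{[3]})\to Q(X^{[2]})$. The induction hypothesis now gives an isomorphism $Q(F)\to\Cyc(F)$. It sends $(u,v)_n$ to $\beta(v)-\beta(u)$, so it is $\beta$.
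\end{proof}

\begin{corollary}\label{OneEntry}
If $c$ is a cubic cocycle and the diamonds $x$, $x'$ differ only in their $J$-entry, then $c(x')-c(x)=(-1)^{n-|J|}\tau_c(x_J,x'_J)$.
\end{corollary}
\begin{proof}
It suffices to check this in sets. There $\beta\langle u,v\rangle=v-u$, so that $\beta(x')-\beta(x)=(-1)^{n-|J|}\beta\langle x_J,x'_J\rangle$, and $\beta$ is injective.
\end{proof}

\section{Centrality and cubic torsors}\label{S-Central}

We work in an exact Mal'tsev category. We first allow any Birkhoff subcategory, with unit $\eta$, and write $\rho(W)=\Eq(\eta_W)$. Proposition~\ref{Criterion} extends the criterion which \cite[Theorem~3.10]{RV} gives for abelianisation in a semi-abelian category.

\subsection{The obstruction to centrality}
For an $n$-cubic extension $F$, put
\[
\theta_F=\Pi_F\cap\rho(\square F)\qquad\text{and}\qquad\rho_n(F)=q(\theta_F).
\]
The image $\rho_n(F)$ is reflexive, hence an equivalence relation on $F_n$. For $n=0$ it is $\rho(F)$, and for $n\geq1$ it is contained in $\Eq(l_F)$. By~\eqref{Jointly}, $\rho_n(F)=\Delta$ if and only if $\theta_F=\Delta$.

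\begin{lemma}\label{Entry}
If $x$ and $x'$ differ only in their $J$-entry, then $(x,x')\in\rho(\square F)$ if and only if $(x_J,x'_J)\in\rho_n(F)$.
\end{lemma}
\begin{proof}
Exchanging the two halves in some direction is an automorphism of $\square F$, so it preserves $\rho(\square F)$. We may thus assume $J=n$, and one implication holds by definition. Conversely, suppose $(qx,qx')\in q(\theta_F)$. Then $(x,x')$ lies in $\Eq(q)\theta_F\Eq(q)$. By (M1) there is $z$ with $(x,z)\in\theta_F$ and $qz=qx'$. As $(z,x')\in\Pi_F$, \eqref{Jointly} gives $z=x'$.
\end{proof}

\begin{proposition}\label{Criterion}
An $n$-cubic extension $F$ is central if and only if $\theta_F=\Delta$. Its centralisation is the cube $\overline F$ obtained by replacing $F_n$ with $F_n/\rho_n(F)$.
\end{proposition}
\begin{proof}
We first show that $F\to\overline F$ is the reflection onto the extensions with $\theta=\Delta$. This is clear for $n=0$, so let $n\geq1$. Since $\rho_n(F)\leq\Eq(l_F)$, the cube $\overline F$ is an extension, and any entrywise lifting of a diamond of $\overline F$ is a diamond of $F$. Thus $p\colon\square F\to\square\overline F$ is a regular epimorphism. Two diamonds with the same image are linked by changing one entry at a time, so $\Eq(p)\leq\rho(\square F)$ by Lemma~\ref{Entry}. The reflector therefore inverts $p$, and $\rho(\square F)=p^{-1}\rho(\square\overline F)$.

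A pair in $\theta_{\overline F}$ lifts to a pair in $\Pi_F$, which then lies in $\theta_F$. So its top entries agree in $\overline F$, and $\theta_{\overline F}=\Delta$. Any morphism $F\to G$ carries $\rho_n(F)$ into $\rho_n(G)$, which gives the universal property.

Now suppose the proposition holds for $n$, and let $f\colon X\to Y$ be an $(n+1)$-cubic extension. Write $R=X^{[2]}$. By symmetry, $f$ is central if and only if $\pr_0\colon R\to X$ is trivial. The naturality square of $\pr_0$ is automatically a pullback at all vertices except $n$. At that vertex it is a split epimorphism between regular epimorphisms. By (M2), it is a pullback if and only if $\Eq(\pr_0)\cap\rho_n(R)=\Delta$.

We have $\square f=\square R$ and $\Pi_f=\Pi_R\cap\Eq(\pr_0q_R)$. Hence
\[
\theta_f=\theta_R\cap q_R^{-1}\Eq(\pr_0)
\qquad\text{and}\qquad
q_R(\theta_f)=\rho_n(R)\cap\Eq(\pr_0).
\]
By~\eqref{Jointly} for $R$, the latter relation is $\Delta$ if and only if $\theta_f=\Delta$.
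\end{proof}

\subsection{The canonical cocycle}
From now on the category has coequalisers and the reflector is $\ab$. Let $n\geq1$, and let $F$ be an $n$-cubic extension of an object with global support. Then $P=\ab(\square F)$ has global support, and the $r_i$ induce endomorphisms $\vec r_i$ of $\vec P$. Writing $r_J$ for the composite of the $r_i$ with $i\in J$, we put
\[
D(F)=\bigcap_{i\in n}\Ker\vec r_i\leq\vec P,
\qquad
c_F(x)=\sum_{J\subseteq n}(-1)^{|J|}\eta(r_Jx);
\]
compare \cite[Proposition~3.14]{RV}. The coefficients add up to zero, so $c_F(x)\in\vec P$. For $i\notin J$, the terms for $J$ and $J\cup\{i\}$ cancel after applying $\vec r_i$, and also when $r_ix=x$. So $c_F$ takes values in $D(F)$ and vanishes on degenerate diamonds.

\begin{proposition}\label{Canonical}
For $F$ as above:
\begin{enumerate}
\item $c_F$ is a cubic cocycle;
\item every cubic cocycle $h\colon\square F\to A$ is $\phi c_F$ for a unique homomorphism $\phi\colon D(F)\to A$;
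\item $(F,\phi c_F)$ is a cubic torsor if and only if $F$ is central and $\phi$ is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
The cocycle identity in direction $i$ holds on the triples $(u,v,v)$ and $(u,u,w)$, since $c_F$ vanishes on degenerate diamonds. By (M3) it holds on all triples. This proves~(1).

Write $\tau=\tau_{c_F}$. The diamonds $\langle u,u\rangle$ and $\langle u,v\rangle$ have the same image under $r_J$ for $J\neq\emptyset$, and the first is degenerate. Hence
\begin{equation}\label{Tau}
\tau(u,v)=\eta\langle u,v\rangle-\eta\langle u,u\rangle.
\end{equation}
We claim that $(\pr_0,\tau)$ is a regular epimorphism. Given $u\in F_n$ and $a\in D(F)$, put $x=\langle u,u\rangle$ and choose $y$ with $\eta y=\eta x+a$. Then $\eta r_iy=\eta r_ix$ for all $i$. Suppose that $r_ky=r_kx$ for $k<i$, and let $E=\rho(\square F)\cap\bigcap_{k<i}\Eq(r_k)$. Then
\[
(y,r_iy)\in\Eq(r_i),\qquad(r_iy,r_ix)\in E,\qquad(r_ix,x)\in\Eq(r_i).
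\]
By (M1) there is $y'$ with $(y,y')\in E$ and $r_iy'=r_ix$. Replace $y$ with $y'$ and continue. After $n$ steps $(x,y)\in\Pi_F$, so $y=\langle u,v\rangle$ for some $v$. By~\eqref{Tau}, $\tau(u,v)=a$, which proves the claim.

In particular $c_F$ is a regular epimorphism, whence the uniqueness in~(2). A cubic cocycle $h$ vanishes on degenerate diamonds and factors as $\overline h\eta$. The linear part of $\overline h$ sends $c_F(x)$ to $\sum_J(-1)^{|J|}h(r_Jx)=h(x)$. Its restriction to $D(F)$ is the required $\phi$.

By~\eqref{Tau} and Lemma~\ref{Entry}, $\tau(u,v)=\tau(u,v')$ if and only if $(v,v')\in\rho_n(F)$. So, by Proposition~\ref{Criterion}, the regular epimorphism $(\pr_0,\tau)$ is invertible exactly when $F$ is central. Finally, $(\pr_0,\tau_{\phi c_F})=(1\times\phi)(\pr_0,\tau)$ is invertible if and only if both factors are. Since $F_n$ has global support, $1\times\phi$ is invertible if and only if $\phi$ is.
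\end{proof}

\subsection{Directions}\label{Directions}
We call $D(F)$ the \defn{direction} of a central extension $F$. By Proposition~\ref{Canonical}(2) it is functorial, with $D(g)c_F=c_G\,\square g$ for $g\colon F\to G$. A \defn{central extension of $Z$ by $A$} is a central $n$-cubic extension $F$ of $Z$ with an isomorphism $D(F)\cong A$. Morphisms induce identities on $Z$ and $A$, and $\Centr^n(Z,A)$ is the set of connected components. Proposition~\ref{Canonical} says that \emph{this category is isomorphic to $\Cub^n(Z,A)$}.

In a semi-abelian category every object has global support. For central $F$, the morphism $\tau(0,-)$ is a natural isomorphism $\bigcap_i\Ker f_i\to D(F)$. So we recover the direction and the set $\Centr^n(Z,A)$ of~\cite{RV}.

For any $Z$ and any Beck module $M$ over $Z$, we write $\Centr^n(Z,M)$ for $\Centr^n(1_Z,M)$ computed in $\X/Z$. It classifies the $n$-cubic extensions of $Z$ in $\X$ which are \defn{central over $Z$}, that is, central in $\X/Z$, with direction $M$. Here $\Eq(l_F)\cong F_n\times_ZM$. In the semi-abelian case, $M$ is therefore $\bigcap_i\Ker f_i$ with the action induced by conjugation in $F_n$. If $Z$ has global support and $M=A\times Z$, the two notations agree, since both categories are $\Cub^n(Z,A)$.

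\section{Simplicial torsors and cubic torsors}\label{S-Torsors}

In this section the category is again only assumed to be regular, and $n\geq1$. We write $[k]=\{0,\dots,k\}$.

\subsection{From simplices to diamonds}
An augmented simplicial object $T$ has an underlying $n$-cube $UT$, with $(UT)_I=T_{|I|-1}$ and $f_i=\del_i$. Since $L_I(UT)=\triangle_{|I|-1}T$, it is an extension when $T$ is a resolution.

For $J\subseteq n$, define an order-preserving map $\alpha_J\colon[n-1]\to[n]$ by $\alpha_J(i)=i+1$ if $i\in J$ and $\alpha_J(i)=i$ otherwise. Then
\[
s\colon T_n\to\square UT,\qquad s(y)_J=\alpha_J^*y
\]
is well defined, because $\del_i\alpha_J^*y$ does not depend on whether $i\in J$. Up to reindexing, this is the morphism of \cite[Proposition~4.11]{RV}. For $J_j=\{j,\dots,n-1\}$, $0\leq j\leq n$, we have $s(y)_{J_j}=\del_jy$ and $n-|J_j|=j$. For all other $J$ the map $\alpha_J$ is not injective, so $s(y)_J$ is a degenerate simplex.

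\begin{proposition}\label{Key}
Let $T$ be a resolution and $A$ an abelian group.
\begin{enumerate}
\item The assignment $c\mapsto cs$ is a bijection from the cubic cocycles $\square UT\to A$ to the normalised cocycles $T_n\to A$.
\item If $T$ is $(n-1)$-coskeletal, then $(UT,c)$ is a cubic torsor if and only if $(T,cs)$ is an $n$-torsor.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) First let $T$ be a resolution of sets. Let $C$ be the augmented chain complex $(\Z T_k)_{k\geq-1}$ modulo the degenerate simplices, with differential $d=\sum_j(-1)^j\del_j$. Since $T\to T_{-1}$ is a trivial Kan fibration, $C$ is exact. By the normalisation theorem, the Moore complex $\bigl(\bigcap_{i<k}\Ker\del_i\bigr)_k$ of $\Z T$ projects isomorphically onto $C$. Its cycles in degree $n-1$ form the group $\Cyc(UT)$. With Lemma~\ref{Cycles} we obtain isomorphisms
\[
Q(UT)\overset{\beta}{\longrightarrow}\Cyc(UT)\longrightarrow\Ker(d\colon C_{n-1}\to C_{n-2})\overset{d}{\longleftarrow}C_n/dC_{n+1}.
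\]
Modulo degenerate simplices, $\beta s(y)=\sum_j(-1)^j\del_jy=dy$. Hence $s$ induces an isomorphism
\begin{equation}\label{KeyIso}
C_n/dC_{n+1}\cong Q(UT),
\end{equation}
natural in $T$. Homomorphisms out of the left side are normalised cocycles, and homomorphisms out of the right side are cubic cocycles.

For a resolution of presheaves, \eqref{KeyIso} holds pointwise and is an isomorphism of presheaves of abelian groups. So (1) holds in presheaf categories. The general case follows because the embedding of~\ref{Barr} is full and faithful.

(2) We may argue in sets. Write $l=l_{UT}$ and $\varsigma=cs$, and fix $j$. Since $T_n=\triangle_nT$, the fillers of a horn correspond, via $\del_j$, to the elements of $T_{n-1}$ with the boundary prescribed by that horn. So $\widehat\del_j$ is surjective, and $\del_j$ identifies its fibre through $y$ with the fibre of $l$ through $\del_jy$.

Let $y'$ lie in the fibre through $y$. For $J\neq J_j$ the image of $\alpha_J$ misses some $k\neq j$, so $\alpha_J^*y$ depends only on the horn. Thus $s(y)$ and $s(y')$ differ only in their $J_j$-entry, and Corollary~\ref{OneEntry} gives
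\[
\varsigma(y')-\varsigma(y)=(-1)^j\tau_c(\del_jy,\del_jy').
\]
Hence $\varsigma$ is bijective on the fibre through $y$ if and only if $\tau_c(\del_jy,-)$ is bijective on the fibre of $l$ through $\del_jy$. As $\del_j$ is surjective, the result follows.
\end{proof}

\subsection{Simplicial approximation}
As in \cite[Section~6]{RV}, the functor $U$ has a right adjoint $S$, given by right Kan extension. Explicitly, $(SF)_k$ is the object of families $(x_\alpha)$ indexed by the order-preserving maps $\alpha\colon I\to[k]$ with $I\subseteq n$. Here $x_\alpha\in F_I$, and the family is compatible with restriction to subsets of $I$. Simplicial operators act by $(\gamma^*x)_\alpha=x_{\gamma\alpha}$. The counit $\epsilon\colon USF\to F$ evaluates at the bijections $I\to[|I|-1]$. The next lemma replaces the use of projectives in \cite[Proposition~6.2]{RV}.

\begin{lemma}\label{Approximation}
If $F$ is an $n$-cubic extension of $Z$, then $SF$ is an $(n-1)$-coskeletal resolution of $Z$, and $\epsilon$ exhibits $l_{USF}$ as a pullback of $l_F$.
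\end{lemma}
\begin{proof}
Clearly $(SF)_{-1}=Z$. Let $k\geq0$. An element $(y_0,\dots,y_k)$ of $\triangle_kSF$ amounts to a compatible family $(x_\alpha)$ indexed by the non-surjective $\alpha\colon I\to[k]$. Indeed, such an $\alpha$ factors as $\delta^j\alpha'$ through a coface, and $x_\alpha=(y_j)_{\alpha'}$ is independent of $j$ by the equations defining $\triangle_k$.

Now adjoin the surjective $\alpha$ one at a time, in order of increasing $|I|$. The proper restrictions of $\alpha$ are already present, so each step is a pullback of the regular epimorphism $F_I\to L_IF$. Hence $(SF)_k\to\triangle_kSF$ is a regular epimorphism. For $k\geq n$ there are no steps. For $k=n-1$ there is exactly one, for the identity of $n$, which gives the stated pullback.
\end{proof}

\begin{theorem}\label{Adjunction}
In a regular category, $U\dashv S$ lifts to an adjunction between $\Tors^n(Z,A)$ and $\Cub^n(Z,A)$.
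\end{theorem}
\begin{proof}
Send a torsor $(T,\varsigma)$ to $(UT,c)$, where $c$ is the unique cubic cocycle with $cs=\varsigma$. This is a cubic torsor by Proposition~\ref{Key}. Since $s$ is natural and $c\mapsto cs$ is injective, a simplicial morphism $g$ between torsors preserves the cocycles if and only if $Ug$ does.

Let $(F,c)$ be a cubic torsor. By Lemma~\ref{Approximation}, $\epsilon$ maps each fibre of $l_{USF}$ bijectively to a fibre of $l_F$. So $(USF,c\,\square\epsilon)$ is a cubic torsor, and Proposition~\ref{Key} makes $SF$ an $n$-torsor. By the first paragraph, $g\colon T\to SF$ preserves the cocycles if and only if its transpose $\epsilon\,Ug\colon UT\to F$ does.
\end{proof}

\section{Centrality via commutators}\label{S-Commutators}

In this section $\X$ is semi-abelian.

\subsection{Higgins commutators}\label{Higgins}
For $k\geq2$, the \defn{co-smash product} $X_1\diamond\dots\diamond X_k$ is the intersection of the kernels of the $k$ endomorphisms of $X_1+\dots+X_k$ which kill one summand. For subobjects $K_1,\dots,K_k$ of $X$, the \defn{Higgins commutator} $[K_1,\dots,K_k]$ is the image of $K_1\diamond\dots\diamond K_k$ in $X$.

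We use the following results of~\cite{HV}. Higgins commutators are symmetric and monotone. Deleting a repeated entry from a commutator with at least three entries can only enlarge it. The Smith commutator of equivalence relations on $X$ with normalisations $K$ and $K'$ has normalisation $[K,K']\vee[K,K',X]$.

The affine reflection of an object $W\to Y$ of $\X/Y$ divides out the Smith commutator of its kernel pair with itself. If $V=\Ker(W\to Y)$, it is therefore the quotient of $W$ by $[V,V]\vee[V,V,W]$.

\begin{lemma}\label{Idempotents}
Let $(t_\omega)_{\omega\in\Omega}$ be a finite family of commuting idempotents on an object $W$. For $E\subseteq\Omega$, put
\[
W_E=\bigcap_{\omega\in E}\Ker t_\omega\cap\bigcap_{\omega\notin E}\Fix t_\omega.
\]
Then $W=\bigvee_EW_E$. Any equivariant regular epimorphism $W\to W'$ restricts to regular epimorphisms $W_E\to W'_E$.
\end{lemma}
\begin{proof}
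For one idempotent $t$, protomodularity gives $W=\Ker t\vee\Fix t$. The morphism $\Fix t\to\Fix t'$ is a retract of $W\to W'$, hence a regular epimorphism. The morphism $\Ker t\to\Ker t'$ is a pullback of $W\to W'\times_{\Fix t'}\Fix t$, which is a regular epimorphism by (M2). The other idempotents restrict to $\Ker t$ and $\Fix t$, and we conclude by induction.
\end{proof}

\begin{theorem}\label{Commutators}
Let $n\geq1$, let $F$ be an $n$-cubic extension of $Z$, and let $Z\to Y$ be a morphism. Put $X=F_n$, $N=\Ker(X\to Y)$ and $K_I=\bigcap_{i\in I}\Ker f_i$. The centralisation of $F$ in $\X/Y$ is obtained by dividing $X$ by
\begin{equation}\label{Formula}
[K_n,N]\vee[K_n,N,X]\vee\bigvee\bigl([K_{I_1},\dots,K_{I_k}]\vee[K_{I_1},\dots,K_{I_k},X]\bigr),
\end{equation}
where the last join ranges over the partitions $\{I_1,\dots,I_k\}$ of $n$ into $k\geq2$ non-empty blocks. In particular, $F$ is central in $\X/Y$ if and only if \eqref{Formula} vanishes.
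\end{theorem}
\begin{proof}
Put $W=\square F$, $V=\Ker(W\to Y)$ and $C=[V,V]\vee[V,V,W]$. All three carry the idempotents $r_i$, so that $W_I$, $V_I$ and $C_I$ are defined for $I\subseteq n$. A diamond in $W_I$ has one and the same element of $K_I$ in all entries $J\supseteq I$, and zero elsewhere. Thus $q$ maps $W_I$ isomorphically onto $K_I$, where $K_\emptyset=X$. It maps $V_I$ isomorphically onto $K_I$ for $I\neq\emptyset$, and $V_\emptyset$ onto $N$. By Lemma~\ref{Entry} and~\ref{Higgins}, the normalisation of $\rho_n(F)$ is $q(C_n)$. In view of Proposition~\ref{Criterion}, we must show that this is~\eqref{Formula}.

By Lemma~\ref{Idempotents} there is a regular epimorphism
\[
\Sigma=\coprod_IV_I+\coprod_IV_I+\coprod_IW_I\longrightarrow V+V+W.
\]
The summands of $\Sigma$ come in three groups, and each is labelled by a set $I$. On both sides, let $a_1$ and $a_2$ kill the first and the second group, respectively. On $\Sigma$, let $r_i$ kill the summands whose label contains $i$. The displayed morphism is then equivariant for the commuting idempotents $a_1$, $a_2$ and $r_i$.

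The subobject $\Ker a_1\cap\Ker a_2$ of $V+V+W$ is the join of $V\diamond V$ and $V\diamond V\diamond W$, as we see from the idempotent which kills $W$. So its image in $W$ is $C$. Applying Lemma~\ref{Idempotents} twice, we find that $C_n$ is the image of
\[
\Sigma'=\Ker a_1\cap\Ker a_2\cap\bigcap_i\Ker r_i\leq\Sigma.
\]

Now consider the idempotents of $\Sigma$ which kill a single summand. For a set $E$ of summands, $\Sigma_E$ is their co-smash product whenever $|E|\geq2$. Each of $a_1$, $a_2$ and $r_i$ is zero on $\Sigma_E$ if it kills a member of $E$, and the identity otherwise. By Lemma~\ref{Idempotents}, $\Sigma'$ is thus the join of those $\Sigma_E$ for which $E$ meets both the first and the second group, and has labels covering $n$. So $q(C_n)$ is the join of the corresponding Higgins commutators in $X$. Every term of~\eqref{Formula} is among them.

Conversely, take such a set $E$, and assign each $i\in n$ to a member of $E$ whose label contains $i$. This determines a partition of $n$. Enlarge each entry which receives a non-empty block $I$ to $K_I$. If there are at least two blocks, enlarge the remaining entries to $X$. If there is just one block, some remaining entry comes from the first two groups; enlarge it to $N$ and the others to $X$. Deleting repeated entries $X$, we reach a term of~\eqref{Formula}.
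\end{proof}

\subsection{Special cases}
For $Y=Z$ the theorem describes centrality over $Z$. For $Y=0$ it describes centrality in $\X$, and the first two terms reduce to $[K_n,X]$. If $\X$ is monadic over sets and $F$ is an $n$-fold presentation, the Hopf formula \cite[Theorem~8.1]{EGV} thus becomes explicit: $\H_{n+1}(Z,\ab)$ is the quotient of $K_n\cap[X,X]$ by~\eqref{Formula}.

\section{Cohomology classifies higher central extensions}\label{S-Main}

\begin{theorem}\label{Main}
Let $\X$ be an exact Mal'tsev category with coequalisers, $Z$ an object of $\X$, and $n\geq1$.
\begin{enumerate}
\item If $Z$ has global support and $A$ is an abelian group in $\X$, then $\Tors^n(Z,A)$ and the category of central $n$-cubic extensions of $Z$ by $A$ are related by an adjunction, and
\[
\H^{n+1}(Z,A)\cong\Centr^n(Z,A).
\]
\item For any $Z$ and any Beck module $M$ over $Z$ the same holds in $\X/Z$, so that
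\[
\H^{n+1}(Z,M)\cong\Centr^n(Z,M).
\]
\end{enumerate}
These are isomorphisms of abelian groups, natural in the coefficients, for the following structure on the right. We have $\phi_*[F]=[G]$ whenever there is $g\colon F\to G$ over $Z$ with $D(g)=\phi$, and $[F]+[G]$ is the Baer sum $(+)_*[F\times_ZG]$.
\end{theorem}
\begin{proof}
Statement (2) is (1) for the terminal object of $\X/Z$. In (1), the adjunction is given by Theorem~\ref{Adjunction} and~\ref{Directions}. Adjoint functors induce mutually inverse bijections on connected components.

Transport the functor $\H^{n+1}(Z,-)$ along these bijections. If $D(g)=\phi$, then $Sg$ lies over $\phi$, so $\phi_*[F]=[G]$ by~\ref{Torsors}. This rule determines $\phi_*$ on every class. Indeed, $[F]=[USF]$, and there is a morphism $SF\to T'$ over $\phi$. By Proposition~\ref{Key}(1), its image under $U$ induces $\phi$ on directions.

Finally, the pointwise product $F\times_ZG$ of two cubic torsors by $A$ is a cubic torsor by $A\times A$. Its projections induce $\pr_0$ and $\pr_1$ on directions. As the functor is additive,
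\[
(+)_*[F\times_ZG]=(\pr_0+\pr_1)_*[F\times_ZG]=[F]+[G].\qedhere
\]
\end{proof}

\begin{corollary}\label{SemiAbelian}
Let $Z$ be an object and $A$ an abelian object in any semi-abelian category, and let $n\geq1$. An $(n-1)$-coskeletal resolution of $Z$ underlies an $n$-torsor by $A$ if and only if its $n$-cube is central with direction isomorphic to $A$. Moreover, $\H^{n+1}(Z,A)$ is naturally isomorphic to the group $\Centr^n(Z,A)$ of~\cite{RV}.
\end{corollary}
\begin{proof}
The first statement combines Propositions~\ref{Canonical} and~\ref{Key}. For the second, \cite[Proposition~2.21]{RV} constructs $\phi_*[F]$ as the class of the codomain of a morphism which induces $\phi$ on directions. So that functor is the one of Theorem~\ref{Main}. Its group structure is the one determined by the preservation of products.
\end{proof}

\subsection{Cohomology via groupoids}
For $n\geq2$, the directions approach~\cite{BR,B10} defines a group, which we denote by $\H^{n+1}_{\mathrm{dir}}(Z,A)$. It consists of the connected components of the category of aspherical internal $(n-1)$-groupoids in $\X/Z$ with direction $A\times Z$. These groupoids are strict and globular. \defn{Aspherical} means that the $0$-cells cover $Z$ and that, for $1\leq j\leq n-1$, the $j$-cells cover the parallel pairs of $(j-1)$-cells. For groups and in abelian categories this theory agrees with the one defined by torsors. The two are sometimes described as equivalent in general, but they are not.

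\begin{theorem}\label{Counterexample}
Let $\X$ be the semi-abelian variety of non-unitary associative $\mathbb F_2$-algebras satisfying $xyz=0$. Let $Z=A=\mathbb F_2$ with zero multiplication. Then $\Centr^n(Z,A)$ has order $2^{h_n}$, where $h_n=\frac1{n+1}\binom{2n}{n}$. For $n\geq3$, the group $\H^{n+1}_{\mathrm{dir}}(Z,A)$ has order at most $2^{2^{n-1}}$. So the two groups are non-isomorphic for every $n\geq3$.
\end{theorem}
\begin{proof}
Let $T$ be the free simplicial resolution of $Z$ given by the canonical comonad, and put $\overline T=\ab T=T/T^2$. By Corollary~\ref{SemiAbelian} and Duskin's theorem \cite[Theorem~5.2]{D79}, $\Centr^n(Z,A)$ is the $n$-th cohomology group of $\Hom(\overline T,A)$. So it is the dual of $\pi_n\overline T$.

Each $T_k$ is free, so multiplication gives an exact sequence of simplicial vector spaces
\[
0\to\overline T\otimes\overline T\to T\to\overline T\to0.
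\]
We have $\pi_0T\cong\pi_0\overline T\cong\mathbb F_2$, and the higher homotopy of $T$ vanishes. The long exact sequence and the Eilenberg--Zilber and K\"unneth theorems give
\[
\pi_n\overline T\cong\bigoplus_{i+j=n-1}\pi_i\overline T\otimes\pi_j\overline T\qquad(n\geq1).
\]
This is the Catalan recursion, so $\dim\pi_n\overline T=h_n$.

Next we recall how groupoids translate into crossed complexes. In vector spaces, an $m$-groupoid is a chain complex $C$, the space of $j$-cells being $C_0\oplus\dots\oplus C_j$. If the underlying globular object consists of algebras, composition along $j$-cells is multiplicative exactly when the kernels of the $j$-source and the $j$-target annihilate each other. These kernels are
\[
\bigoplus_{i>j}C_i\qquad\text{and}\qquad\{c-\del c\mid c\in C_{j+1}\}\oplus\bigoplus_{i>j+1}C_i.
\]
For $j=0$ the condition says that $cc'=(\del c)c'=c(\del c')$ on $C_1$, and that each $C_i$ with $i\geq2$ is annihilated by $\del C_1$ and by $C_1\oplus\dots\oplus C_m$. The conditions for $j\geq1$ follow from this one.

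Thus an aspherical $(n-1)$-groupoid with direction $A$ amounts to an exact sequence of $C_0$-bimodules
\begin{equation}\label{Crossed}
0\to A\to C_{n-1}\to\dots\to C_1\to C_0\to Z\to0
\end{equation}
in which $C_0\to Z$ is a morphism of $\X$, subject to three conditions. Any two successive actions of $C_0$ give zero; $(\del c)c'=c(\del c')$ on $C_1$; and $\del C_1$ annihilates $C_i$ for $i\geq2$. In particular, $\Ker(C_1\to C_0)$ and the $C_i$ for $i\geq2$ are modules over $\Lambda=\mathbb F_2[\lambda,\mu]/(\lambda,\mu)^2$. Here $\lambda$ and $\mu$ are left and right multiplication by the generator of $Z$.

We now argue as Huebschmann does for groups~\cite{Hu}. Let $P_0$ be the free algebra on $x$, with basis $x$, $x^2$. Let $P_1$ be the bimodule with basis $y$, $xy$, $yx$, and put $\del y=x^2$. The kernel of $P_1\to P_0$ is the trivial $\Lambda$-module of dimension $2$. Continue with its minimal free resolution $P_2$, $P_3$, \dots\ The kernel of $\Lambda^d\to\mathbb F_2^d$ is trivial of dimension $2d$. Hence $B=\Ker(P_{n-1}\to P_{n-2})$ is trivial of dimension $2^{n-1}$.

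Given~\eqref{Crossed}, choose $\overline x\in C_0$ above the generator of $Z$, and $\overline y\in C_1$ with $\del\overline y=\overline x^2$. This defines $P_0\to C_0$ and $P_1\to C_1$. By projectivity these extend to a morphism of complexes, which restricts to some $\xi\colon B\to A$. For $n\geq3$, pushing out $B\to P_{n-1}$ along $\xi$ in $\Lambda$-modules gives a sequence of the form~\eqref{Crossed}. It depends only on $\xi$, and it maps to the given sequence by a morphism which fixes $A$ and $Z$. So there are at most $|\Hom(B,A)|=2^{2^{n-1}}$ components.

Finally, $h_3=5>4$, and $h_{n+1}/h_n=(4n+2)/(n+2)\geq2$. Hence $h_n>2^{n-1}$ for all $n\geq3$.
\end{proof}

\end{document}
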